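# A short proof of the $C^{2,\beta}$ regularity of the surface tension of the $\nabla\phi$ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armstrong and Wu proved that the surface tension of the uniformly convex $\nabla\phi$ model is $C^{2,\beta}$, that the finite-volume Hessians converge at an algebraic rate, and that the Hessian is the matrix in the Gaussian scaling limit. We give a short proof of all three statements, with constants independent of the tilt. The gradient field is written as the fixed point of a contraction built from the orthogonal projection onto gradients. Regularity follows because the same map is a contraction in $L^p$ for some $p>2$. The rate follows by counting dimensions. The scaling limit is reproved along the way.

## 1. Introduction

Let $d\ge2$. Let $V\in C^2(\mathbb R)$ be even and satisfy, for some $\gamma\in(0,1]$,
$$0<\lambda\le V''\le\Lambda,\qquad |V''(s)-V''(t)|\le \mathsf M|s-t|^\gamma .$$
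Write $\nabla_i\phi(x)=\phi(x+e_i)-\phi(x)$. For $\ell\ge2$ and $\xi\in\mathbb R^d$, set
$$\mathcal Z_\ell(\xi)=\int\exp\Big(-\sum V\big(\xi_i+\nabla_i\phi(x)\big)\Big)\,d\phi .$$
The integral is over functions on $\{0,\dots,\ell\}^d$ that vanish on the boundary. The sum is over the edges $(x,x+e_i)$ with an interior endpoint. The finite-volume surface tension of the cube $[-L,L]^d$ is
$$\sigma_L(\xi)=-(2L+1)^{-d}\log\frac{\mathcal Z_{2L}(\xi)}{\mathcal Z_{2L}(0)}.$$
Each edge is counted once, as in the dynamics and the Hessian formula of [AW]. The sign of $\xi$ is immaterial because $V$ is even.

Let $\mu_\xi$ be the infinite-volume law of the centred gradient field $\nabla\phi$ at tilt $\xi$, that is, the weak limit of the corresponding measures on large tori [FS]. For $f\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ put $f_R(x)=R^{-d/2}f(x/R)$. The homogenized matrix $\bar{\mathbf a}(\xi)$ of Naddaf–Spencer [NS] and Giacomin–Olla–Spohn [GOS] is the symmetric positive definite matrix in the scaling limit
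$$\lim_{R\to\infty}\log\mathbb E_{\mu_\xi}\exp\Big(\sum_x f_R(x)\cdot\nabla\phi(x)\Big)=\frac12\int_{\mathbb R^d}\frac{|k\cdot\hat f(k)|^2}{k\cdot\bar{\mathbf a}(\xi)k}\,\frac{dk}{(2\pi)^d}.\tag{1}$$
As $f$ varies, the right side determines the matrix. This is also how $\bar{\mathbf a}$ is introduced in [AW, §1 and §3.4].

**Theorem.** *Let $\beta=\min\{\gamma,c_d\lambda/\Lambda\}$, where $c_d>0$ is a small constant depending only on $d$, and let $\alpha=\beta/(2+2\beta)$. The limit $\sigma=\lim\sigma_L$ exists and is $C^2$. There is $C=C(d,\lambda,\Lambda,\gamma,\mathsf M)$ such that, for all $\xi,\xi'\in\mathbb R^d$ and $L\ge1$:*

*(a) $|D^2\sigma(\xi)-D^2\sigma(\xi')|\le C|\xi-\xi'|^\beta$;*

*(b) $|D^2\sigma_L(\xi)-D^2\sigma(\xi)|\le CL^{-\alpha}$;*

*(c) the limit (1) holds with $D^2\sigma(\xi)$ in place of $\bar{\mathbf a}(\xi)$, and hence $D^2\sigma(\xi)=\bar{\mathbf a}(\xi)$.*

Since $D^2\sigma$ is bounded, (a) also holds with the exponent $\alpha\in(0,\frac14]$. So this contains Theorem 1.1 of [AW].

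### Previous work

The $C^2$ regularity of $\sigma$ was left open in [FS], and (c) was conjectured in [GOS]. Armstrong and Wu [AW] proved (a)–(c), with constants depending on a bound for $|\xi|$. They homogenize the Helffer–Sjöstrand equation quantitatively, using two dual subadditive quantities, couplings controlled by Nash's estimate, and an iteration over scales.

Armstrong and Dario [AD] gave a second proof that $\sigma\in C^2$, by treating the Langevin dynamics as a nonlinear parabolic homogenization problem. They need only $V\in C^{1,1}$, a generality we do not pursue. They remark that their proof gives $C^{2,\beta}$ regularity when $V''$ is Hölder, and they obtain a rate for the first derivatives. Their corrector estimates rest on concentration inequalities and De Giorgi–Nash–Moser theory, and their theorem does not include (b). For related results without uniform convexity, see [AK, D, BCS].

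### What is new

The contribution is the proof. It also gives constants independent of $\xi$ and an explicit exponent. There are two main points.

1. We run the Langevin dynamics in the Euclidean metric of $\nabla\phi$ instead of that of $\phi$. It then relaxes in time $O(1)$ in every volume, and its stationary solution is the fixed point of a contraction.
2. Boundary conditions enter this fixed point equation only through an orthogonal projection. The periodic and Dirichlet projections differ by a projection of small rank, and this rank controls the finite-volume error.

We use no Helffer–Sjöstrand equation, subadditivity, iteration over scales, De Giorgi–Nash theory, heat kernel bound or ergodic theorem. All estimates are made on a finite torus. The papers [FS, NS, GOS] are needed only to name $\mu_\xi$ and $\bar{\mathbf a}$.

Several ingredients have precedents. Coupling through a common noise comes from [FS], and differentiating the dynamics in the tilt is used in [AD]. Preconditioned Langevin dynamics is standard in sampling [HSV]. The $L^p$ perturbation argument is due to Meyers [M]; it is used for lattice fields in [CS] and for the regularity of homogenized Lagrangians in [AFK]. The ansatz in Section 5 is the classical two-scale expansion.

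## 2. The field as a fixed point

Replacing $V(t)$ by $V(t/\sqrt\Lambda)$ and rescaling $\phi$ and $\xi$, we may assume $\Lambda=1$. Set
$$G(t)=t-V'(t),\qquad\text{so that}\qquad 0\le G'\le1-\lambda .$$

### Notation

Let $\mathbb T=(\mathbb Z/n\mathbb Z)^d$, and let $\mathcal H$ be the space of fields $\eta:\mathbb T\to\mathbb R^d$. It carries the norms $|\eta|_q^q=\sum_{x,i}|\eta_i(x)|^q$ and the inner product $(\cdot,\cdot)$ of $|\cdot|_2$. Vectors in $\mathbb R^d$ are identified with constant fields. Functions such as $G$, and products of fields, act entrywise. Put $H(\eta)=\sum_{x,i}V(\eta_i(x))$.

For a random field $Z$ write
$$\|Z\|_q=(\mathbb E|Z|_q^q)^{1/q},\qquad \langle Z\rangle=n^{-d}\sum_x\mathbb EZ(x)\in\mathbb R^d .$$
Note that $|\langle Z\rangle|\le n^{-d/2}\|Z\|_2$.

For $2\le\ell\le n$, let $\Gamma_\ell$ be the grid of points of $\{0,\dots,n-1\}^d$ with at least one coordinate divisible by $\ell$. Define
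$$S=\{\nabla\phi:\ \phi:\mathbb T\to\mathbb R\},\qquad S_\ell=\{\nabla\phi:\ \phi=0\text{ on }\Gamma_\ell\}\subset S .$$
Let $P$ and $P_\ell$ be the orthogonal projections onto these spaces. Both annihilate constant fields.

The grid cuts $\mathbb T$ into cells of side at most $\ell$, and $P_\ell$ acts separately on each cell. Moreover, $P-P_\ell$ is an orthogonal projection, so its squared Hilbert–Schmidt norm equals its rank:
$$|P-P_\ell|_{HS}^2=\dim S-\dim S_\ell=|\Gamma_\ell|-1\le 2d\,n^d/\ell .\tag{2}$$

From now on, $(U,\Pi)$ denotes either $(S,P)$ or a pair $(S_\ell,P_\ell)$ with $\ell\mid n$.

### Classical tools

**(T1)** Let $\mu\propto e^{-W}$ be a probability measure on a Euclidean space, with $\lambda\le D^2W\le1$. Then $\operatorname{Var}_\mu\Psi\le\lambda^{-1}\mathbb E_\mu|D\Psi|^2$ (Brascamp–Lieb [BL]). Also, $\mu$ is invariant for the diffusion $dX=-DW(X)\,dt+\sqrt2\,dB$.

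**(T2)** If $W(\xi,\eta)$ is jointly convex, then $-\log\int e^{-W(\xi,\eta)}d\eta$ is convex in $\xi$ (Prékopa; see [BL]).

**(T3)** $|\Pi\eta|_4\le C_d|\eta|_4$, where $C_d\geq 1$ depends only on $d$. This is the Calderón–Zygmund inequality for the ordinary lattice Laplacian; see [BSW, Theorem 4.4] for boxes. The appendix recalls how both cases follow from Mikhlin's theorem.

Put $p=2+2\beta\le4$. Riesz–Thorin interpolation between $\ell^2$ and $\ell^4$ gives $|\Pi\eta|_p\le C_d^{2\beta}|\eta|_p$. We choose $c_d$ so small that $C_d^{2\beta}\le1+\lambda/2$.

### The equation

Let $(N_t)_{t\in\mathbb R}$ be the stationary Ornstein–Uhlenbeck process in $\mathcal H$, with $dN=-N\,dt+\sqrt2\,dB$. Realize it on path space, with time shifts $\vartheta_t$. For a random field $Z$ define
$$KZ=\int_0^\infty e^{-t}\,Z\circ\vartheta_{-t}\,dt .$$
The operator $K$ is an average of measure-preserving shifts. It therefore preserves expectations, commutes with deterministic linear maps, and does not increase any $\|\cdot\|_q$. Consequently, if $|Z'|\le(1-\lambda)|Z|$ entrywise, then
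$$\|\Pi KZ'\|_q\le(1-\lambda/2)\|Z\|_q\qquad\text{for }q\in\{2,p\}.\tag{3}$$

**Lemma 1.** *For each $g\in\mathcal H$, the equation*
$$X=g+\Pi\big(N_0+KG(X)\big)\tag{4}$$
*has a unique solution $X^g\in L^2$, and $X^g\in L^p$. The law of $X^g$ is the probability measure on $g+U$ with density proportional to $e^{(g,\eta)-H(\eta)}$.*

*Proof.* By (3), the right side of (4) is a contraction in both $L^2$ and $L^p$. This proves the first claim.

The stationary process $X_t=X^g\circ\vartheta_t$ has the continuous version
$$X_t=g+\Pi\Big(N_t+\int_{-\infty}^te^{s-t}G(X_s)\,ds\Big).$$
Differentiating, and using $X_t-g\in U$, gives
$$dX_t=\big(g-X_t+\Pi G(X_t)\big)dt+\sqrt2\,\Pi\,dB_t=\Pi\big(g-V'(X_t)\big)dt+\sqrt2\,\Pi\,dB_t .$$
This is the diffusion of (T1) on $g+U$ for the stated measure. By uniform convexity, two solutions driven by the same $B$ satisfy $|X_t-X_t'|_2\le e^{-\lambda t}|X_0-X_0'|_2$. Start $X'$ from the stated measure, independently of $N$. The laws of $X_t$ and $X'_t$ are both constant in time, so they are equal. ∎

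Let $T$ be a deterministic linear map on $\mathcal H$. Applying (T1) to each coordinate of $TX^g$ or of $TG(X^g)$ and summing, and then using the properties of $K$, we get
$$\|T(Z-\mathbb EZ)\|_2\le\lambda^{-1/2}|T|_{HS}\qquad\text{for }Z=X^g\text{ and for }Z=KG(X^g).\tag{5}$$

## 3. Regularity, uniformly in the volume

Fix $g$ and put $b=G'(X^g)$. By (3), for each $h\in\mathcal H$ the linearized equation
$$Y=h+\Pi K(bY)\tag{6}$$
has a unique solution $Y^h\in L^2$. It is linear in $h$, and $\|Y^h\|_2\le C|h|_2$.

**Lemma 2.** *For all $g,h\in\mathcal H$,*
$$\|X^{g+h}-X^g-Y^h\|_2+\|G(X^{g+h})-G(X^g)-bY^h\|_2\le C|h|_p^{1+\beta}.$$

*Proof.* The difference $\Delta=X^{g+h}-X^g$ satisfies
$$\Delta=h+\Pi K\big(G(X^g+\Delta)-G(X^g)\big).$$
So (3) with $q=p$ gives $\|\Delta\|_p\le2|h|_p/\lambda$.

Write $G(X^g+\Delta)-G(X^g)=b\Delta+\rho$. The function $G'$ is bounded and $\gamma$-Hölder, hence $\beta$-Hölder. Thus $|\rho|\le C|\Delta|^{1+\beta}$ entrywise. Since $p=2(1+\beta)$,
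$$\|\rho\|_2\le C\|\Delta\|_p^{1+\beta}\le C|h|_p^{1+\beta}.$$
Finally, $\Delta-Y^h=\Pi K\big(b(\Delta-Y^h)+\rho\big)$, so (3) with $q=2$ gives $\|\Delta-Y^h\|_2\le2\|\rho\|_2/\lambda$. The second term in the lemma is the norm of $b(\Delta-Y^h)+\rho$, so it obeys the same bound. ∎

For $\xi\in\mathbb R^d$ define the free energy
$$F_U(\xi)=-n^{-d}\log\frac{\int_Ue^{-H(\xi+\eta)}d\eta}{\int_Ue^{-H(\eta)}d\eta}.$$
Constant fields are orthogonal to $U$. By Lemma 1, $X^\xi$ therefore has density proportional to $e^{-H}$ on $\xi+U$, and
$$DF_U(\xi)=\langle V'(X^\xi)\rangle=\xi-\langle G(X^\xi)\rangle.\tag{7}$$

Apply Lemma 2 with $g=\xi$ and a constant field $h\in\mathbb R^d$, for which $|h|_p^{1+\beta}\le n^{d/2}|h|^{1+\beta}$. The volume factors cancel, and we obtain
$$|DF_U(\xi+h)-DF_U(\xi)-A(\xi)h|\le C|h|^{1+\beta},\qquad\text{where } A(\xi)h:=h-\langle bY^h\rangle.\tag{8}$$
Hence $D^2F_U=A$. Moreover,
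$$\lambda\le D^2F_U\le C,\qquad |D^2F_U(\xi)-D^2F_U(\xi')|\le C|\xi-\xi'|^\beta.\tag{9}$$
For the Hölder bound, take $|h|=|\xi-\xi'|$ and compare (8) for the three increments $\xi\to\xi'$, $\xi'\to\xi'+h$ and $\xi\to\xi'+h$. The upper bound follows from $\|Y^h\|_2\le C|h|_2$. The lower bound follows from (T2), because
$$H(\xi+\eta)-\tfrac\lambda2n^d|\xi|^2=\Big(H(\xi+\eta)-\tfrac\lambda2|\xi+\eta|_2^2\Big)+\tfrac\lambda2|\eta|_2^2$$
is jointly convex on $\mathbb R^d\times U$.

## 4. The rate of convergence: proof of (a) and (b)

We first record a symmetry. Suppose $U=S$ and $g,h$ are constant. By uniqueness in (4) and (6), translating the noise in space translates $X^g$ and $Y^h$. These fields, and all fields built from them using $P$, $K$ and entrywise operations, therefore have translation-invariant laws. In particular $\mathbb EX^\xi-\xi$ is a constant field in $S$, so
$$\mathbb EX^\xi=\xi\qquad\text{when }U=S.\tag{10}$$

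**Lemma 3.** *If $\ell\mid n$, then, uniformly on $\mathbb R^d$,*
$$|DF_S-DF_{S_\ell}|\le C\ell^{-1/2},\qquad |D^2F_S-D^2F_{S_\ell}|\le C\ell^{-\alpha}.$$

*Proof.* Let $X$ and $X'$ solve (4) with $g=\xi$, for $\Pi=P$ and $\Pi=P_\ell$ respectively. Since $P_\ell P=P_\ell$, we have $P_\ell(X-\xi)=P_\ell(N_0+KG(X))$. Hence
$$X-X'=(P-P_\ell)(X-\xi)+P_\ell K\big(G(X)-G(X')\big).$$
Using (3), then (10) and (5), and then (2), we find
$$\|X-X'\|_2\le C\|(P-P_\ell)(X-\xi)\|_2\le C|P-P_\ell|_{HS}\le Cn^{d/2}\ell^{-1/2}.$$
By (7), this proves the first bound.

Now subtract the two expansions (8), with $|h|=r$. This gives
$$|D^2F_S-D^2F_{S_\ell}|\le C\big(r^{-1}\ell^{-1/2}+r^\beta\big).$$
Choose $r=\ell^{-1/(2+2\beta)}$. ∎

When $\ell\mid n$, the integral over $S_\ell$ factorizes over the $(n/\ell)^d$ cells. The edges with both endpoints in the grid are frozen. In each direction they form a fraction $\varepsilon_\ell=1-(1-1/\ell)^{d-1}\le d/\ell$ of all edges. Therefore
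$$F_{S_\ell}(\xi)=F_\ell(\xi):=-\ell^{-d}\log\frac{\mathcal Z_\ell(\xi)}{\mathcal Z_\ell(0)}+\varepsilon_\ell\sum_{i=1}^d\big(V(\xi_i)-V(0)\big),\tag{11}$$
which does not depend on $n$.

Given $\ell$ and $\ell'$, apply Lemma 3 to both on the torus of side $n=\ell\ell'$. This shows that $DF_\ell$ and $D^2F_\ell$ are uniformly Cauchy. As $F_\ell(0)=0$, the functions $F_\ell$ converge to a $C^2$ function $\sigma$, and
$$\sup_{\mathbb R^d}|D^2F_\ell-D^2\sigma|\le C\ell^{-\alpha}.$$
The bounds (9) pass to $\sigma$. By (11) with $\ell=2L$, we have $\sigma_L\to\sigma$ and $|D^2\sigma_L-D^2F_{2L}|\le C/L$. This proves (a) and (b). ∎

Lemma 3 with $\ell=n$ also gives, for the periodic free energy,
$$|D^2F_S-D^2\sigma|\le Cn^{-\alpha}.\tag{12}$$

## 5. The scaling limit: proof of (c)

Fix $\xi$, $f$ and $R\ge2$. Take $U=S$, with $n\ge R$ so large that the support of $f_R$ fits inside the torus. Write $X=X^\xi$, $b=G'(X)$ and $A=D^2F_S(\xi)$. Constants may now depend on $f$, but not on $R$ or $n$.

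Since $A\ge\lambda$, there is a unique $v\in S$ solving the constant-coefficient equation
$$P(Av)=Pf_R .$$
The map $f_R\mapsto v$ has $\ell^2$ norm at most $1/\lambda$ and commutes with translations. Hence
$$|v|_2\le C,\qquad |v(\cdot+z)-v|_2\le C|z|/R.\tag{13}$$
We will prove that
$$\Big|\log\mathbb E\,e^{(f_R,X-\xi)}-\tfrac12(f_R,v)\Big|\le CR^{-\beta/6}.\tag{14}$$

**Step 1: linear response.** Let $\psi(s)=\log\mathbb E\,e^{s(f_R,X-\xi)}$ and $Y=Y^{Pf_R}$. By Lemma 1, tilting the law of $X$ by $e^{s(f_R,X)}$ gives the law of $X^{\xi+sPf_R}$. Also $|f_R|_2\le C$ and $|Pf_R|_p^{1+\beta}\le CR^{-d\beta/2}$. So (10) and Lemma 2 give, for $0\le s\le1$,
$$\psi'(s)=\big(f_R,\mathbb E[X^{\xi+sPf_R}-X]\big)=s\,(f_R,\mathbb EY)+O(R^{-d\beta/2}).$$
To prove (14), it therefore suffices to show that $|\mathbb EY-v|_2\le CR^{-\beta/6}$.

**Step 2: an approximate solution.** By (8) and translation invariance, $\mathbb E[bY^{e_j}]$ is the constant field $e_j-Ae_j$. Thus
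$$Z_j:=K(bY^{e_j})-(e_j-Ae_j)$$
has mean zero, and $Y^{e_j}=e_j+PZ_j$.

Regard each component $v_j$ of $v$ as a scalar multiplier on $\mathcal H$, and set
$$\tilde Y=\sum_jv_jY^{e_j}=v+\sum_jv_jPZ_j .$$
Then $\mathbb E\tilde Y=v$ and $K(b\tilde Y)=v-Av+\sum_jv_jZ_j$. Using $Pv=v$ and $P(Av)=Pf_R$, we get
$$\tilde Y=Pf_R+PK(b\tilde Y)+\sum_j[v_j,P]Z_j,\qquad\text{where }[v_j,P]=v_jP-Pv_j .$$
Subtract equation (6) for $Y$ and apply (3):
$$|\mathbb EY-v|_2\le\|Y-\tilde Y\|_2\le C\sum_j\big\|[v_j,P]Z_j\big\|_2.\tag{15}$$

**Step 3: the commutator.** The operator $P$ is convolution with a matrix-valued kernel $P(z)$. The kernel of $P_\ell$ vanishes between points at torus distance $|z|_\infty\ge\ell$. So, by (2),
$$\sum_z|P(z)|_{HS}^2=n^{-d}\dim S\le1,\qquad\sum_{|z|_\infty\ge\ell}|P(z)|_{HS}^2\le n^{-d}|P-P_\ell|_{HS}^2\le\frac{2d}\ell .$$
Taking $\ell=\lceil R^{2/3}\rceil$ and using (13), we find
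$$\big|[v_j,P]\big|_{HS}^2=\sum_z|P(z)|_{HS}^2\,|v_j(\cdot+z)-v_j|_2^2\le C\Big(\frac{\ell^2}{R^2}+\frac1\ell\Big)\le CR^{-2/3}.$$

To apply (5), we approximate $Z_j$ by a difference quotient. For $r>0$ let
$$W=r^{-1}K\big(G(X^{\xi+re_j})-G(X^\xi)\big),\qquad Z'=W-\mathbb EW,\qquad Z''=Z_j-Z'.$$
Applying (5) to each of the two terms of $W$ gives
$$\|[v_j,P]Z'\|_2\le Cr^{-1}R^{-1/3}.$$
By Lemma 2, $\|PZ''\|_2\le\|Z''\|_2\le Cn^{d/2}r^\beta$. Both fields have translation-invariant laws, so $\mathbb E|Z''(x)|^2+\mathbb E|PZ''(x)|^2\le Cr^{2\beta}$ for every $x$. It follows that
$$\|[v_j,P]Z''\|_2\le\|v_jPZ''\|_2+\|v_jZ''\|_2\le Cr^\beta|v|_2\le Cr^\beta .$$
With $r=R^{-1/6}$, the right side of (15) is at most $CR^{-\beta/6}$. This proves (14).

**Step 4: taking limits.** Let $\delta(k)=(e^{ik_j}-1)_{j\le d}$ and $\hat f_R(k)=\sum_xe^{-ik\cdot x}f_R(x)$. Solving for $v$ by Fourier series gives
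$$(f_R,v)=n^{-d}\sum_{k\ne0}\frac{|\bar\delta(k)\cdot\hat f_R(k)|^2}{\bar\delta(k)\cdot A\,\delta(k)},$$
where $k$ runs over the frequencies of $\mathbb T$.

Let $n\to\infty$. The law of $X-\xi$ is the periodic gradient measure, which converges to $\mu_\xi$. (The argument applies equally to any subsequential limit.) The bound (14) for $2f$ shows that the variables $e^{(f_R,X-\xi)}$ are uniformly integrable. By (12), $A\to D^2\sigma(\xi)$. Hence
$$\log\mathbb E_{\mu_\xi}e^{\sum_xf_R(x)\cdot\nabla\phi(x)}=\frac12\int_{[-\pi,\pi]^d}\frac{|\bar\delta(k)\cdot\hat f_R(k)|^2}{\bar\delta(k)\cdot D^2\sigma(\xi)\,\delta(k)}\,\frac{dk}{(2\pi)^d}+O(R^{-\beta/6}).$$

Now replace $k$ by $k/R$ and let $R\to\infty$. The functions $R^{-d/2}\hat f_R(k/R)\mathbf 1_{[-\pi R,\pi R]^d}(k)$ are Riemann sums converging pointwise to $\hat f(k)$. Their $L^2$ norms converge to that of $\hat f$ by Plancherel's theorem, so they converge in $L^2$. The quadratic form in the integrand is bounded by $1/\lambda$, and $R\delta(k/R)\to ik$. The right side therefore tends to
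$$\frac12\int_{\mathbb R^d}\frac{|k\cdot\hat f(k)|^2}{k\cdot D^2\sigma(\xi)k}\,\frac{dk}{(2\pi)^d}.$$
This proves (c) and completes the proof of the theorem. ∎

## Appendix: the classical inequality (T3)

We use the periodic form of Mikhlin's theorem [G, Theorems 6.2.7 and 4.3.7]. Suppose that $\tilde m$ is smooth on $\mathbb R^d\setminus\{0\}$, that $\tilde m(0)=0$, and that $|\partial^a\tilde m(k)|\le C_0|k|^{-|a|}$ for $|a|\le d$. Then the Fourier multiplier $T_{\tilde m}$ has norm at most $C(d)C_0$ on $L^4((\mathbb R/n\mathbb Z)^d)$, for every $n$.

*Periodic case.* The symbol of $P$ is $m=\delta\delta^*/|\delta|^2$, with $m(0)=0$. It is smooth off $2\pi\mathbb Z^d$ and satisfies Mikhlin's bounds near $0$. Choose $\chi\in C_c^\infty((-2\pi,2\pi)^d)$ whose $2\pi\mathbb Z^d$-translates sum to $1$. Put
$$w(k)=\prod_j\Big(\frac{\sin(k_j/2)}{k_j/2}\Big)^2,\qquad\tilde m=\chi m/w .$$
Since $w>0$ on the support of $\chi$, Mikhlin's theorem applies to $\tilde m$.

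Let $J$ extend a lattice function to be constant on the unit cubes centred at lattice points. Its adjoint $J^*$ averages over these cubes. Neither operator increases the $4$-norm. The operator $J^*T_{\tilde m}J$ has symbol $\sum_{a\in\mathbb Z^d}(\tilde mw)(k+2\pi a)=m(k)$, so it equals $P$.

*Dirichlet case.* It suffices to treat one cell $\{0,\dots,\ell\}^d$. View $\eta$ as an antisymmetric function on oriented edges. Set it to zero on edges contained in the boundary, which $P_\ell$ ignores. Extend it to a field $\tilde\eta$ on the torus of side $2\ell$ that is odd under each reflection $x_i\mapsto-x_i$.

The periodic projection commutes with these reflections. So $P\tilde\eta=\nabla u$ with $u$ odd under each of them. Then $u$ vanishes on the boundary of the cell and solves $\nabla^*\nabla u=\nabla^*\eta$ inside it, which means that $\nabla u=P_\ell\eta$ on the cell. Reflection multiplies both $|\eta|_4^4$ and $|P_\ell\eta|_4^4$ by $2^d$, so the periodic bound applies. ∎
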